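\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\sd}{\Sigma\Delta}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Sharp rates for stable and robust recovery\\ from $\sd$-quantized compressive samples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how accurately a signal can be recovered from $m$ sub-Gaussian compressive samples that have been quantized by a dithered $r$th-order Sigma-Delta ($\sd$) scheme. The best previous bound on the error due to quantization, by Saab, Wang and Y{\i}lmaz, is of order $\lambda^{-r+1/2}$, where $\lambda=m/(k\log(eN/k))$ for $k$-sparse signals in $\R^N$. We prove that for $m\le N$ a convex decoder achieves $\lambda^{-r-1/2}$, a gain of one full power, and that no decoder achieves a better rate. The upper bound is uniform, holds for signals that are not sparse, and allows adversarial measurement noise. Its dependence on the $\ell_2$ noise level is also optimal. The results cover the greedy multi-bit schemes and a family of one-bit schemes of every order. The dither may have any fixed positive amplitude. It cannot be omitted in general, but for Gaussian measurements it is not needed outside a small ball around the origin.
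\end{abstract}

\section{Introduction}

In compressed sensing \cite{CRT,Don} a signal $x\in\R^N$ is observed through $m$ noisy linear measurements $y=\Phi x+\eta$, where $m$ is usually much smaller than $N$. Recovery is possible when $x$ is close to being $k$-sparse, as measured by
\[
\sigma_k(x):=\min\{\|x-z\|_1:\ z\text{ has at most $k$ non-zero entries}\}.
\]
Suppose that $\Phi$ has independent, centered, sub-Gaussian entries of unit variance, that $m\gtrsim k\log(eN/k)$, and that $\|\eta\|_2\le\epsilon\sqrt m$. Then, with high probability and for all $x$ at once, a vector $\hat x$ of least $\ell_1$ norm with $\|\Phi\hat x-y\|_2\le\epsilon\sqrt m$ obeys
\[
\|\hat x-x\|_2\lesssim \epsilon+\frac{\sigma_k(x)}{\sqrt k};
\]
see \cite{FR}. The two terms express robustness to noise and stability under departures from sparsity.

\subsection{Quantizing compressive samples}

A digital decoder does not receive $y$. It receives a vector $q\in\A^m$, where $\A$ is a finite alphabet. We use the alphabet with $2K$ levels and step size $\delta$,
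\[
\A=\{\pm(2j-1)\delta/2:\ j=1,\dots,K\},
\]
so that $K=1$ corresponds to one bit per sample. Once the quantizer has been built, accuracy can be improved only by taking more samples or by decoding better. The question is then how fast the error of the best decoder decays with $m$, and whether a tractable decoder attains that rate.

\subsubsection{Memoryless quantization and consistent reconstruction}
When each sample is rounded separately, the error cannot decay faster than $1/m$ \cite{GVT}. This rate is attained, in some settings up to logarithms, by \emph{consistent} reconstruction, which requires the estimate to reproduce the observed quantized data. We refer to Rangan and Goyal \cite{RG} and Powell and Whitehouse \cite{PW} for frames, to Jacques \cite{Jac} for dithered Gaussian measurements of sparse vectors, and to \cite{MM,CY} for efficient algorithms with nearly this rate. Consistency helps because some samples fall very close to a threshold of the quantizer, and each of them gives a nearly exact one-sided constraint. We will use the same mechanism.

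\subsubsection{$\sd$ quantization}
$\sd$ schemes feed past rounding errors back into the quantizer, and thereby overcome the $1/m$ barrier. They were brought to compressed sensing in \cite{GLPSY,KSY}. The reference result is due to Saab, Wang and Y{\i}lmaz \cite{SWY}. For a stable scheme of order $r$, bounded measurements, noise with $\|\eta\|_\infty\le\epsilon$, and $m\ge\ell\gtrsim k\log(N/k)$, they showed that a convex program achieves
\begin{equation}\label{eq:old}
\|\hat x-x\|_2\le C\left(\Big(\frac m\ell\Big)^{-r+1/2}\delta+\frac{\sigma_k(x)}{\sqrt k}+\sqrt{\frac m\ell}\,\epsilon\right).
\end{equation}
Later work carried this estimate over to structured matrices \cite{Wang,FKS,HS}. To our knowledge the exponent $r-1/2$ has not been improved.

\subsubsection{Other encoders}
Exponential decay is available with different encoders, such as beta encoders \cite{CG,HS} and quantizers whose thresholds are computed by an embedded recovery algorithm \cite{BFNPW}. Exponential decay in the number of stored bits can be obtained by compressing the $\sd$ output further \cite{SWY2}. These results change the acquisition device. Our subject, like that of \eqref{eq:old}, is what can be recovered from a $\sd$ converter of a given order.

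\subsection{Contributions}

We add to the input of the quantizer a dither $\tau\in\R^m$ with independent entries, uniform on $[-\theta\delta,\theta\delta]$, where $\theta\in(0,1/2]$ is arbitrary but fixed. The dither is independent of $\Phi$ and, like $\Phi$, is drawn once and known to the decoder. From the quantization $q$ of $\Phi x+\eta+\tau$ we compute
\begin{equation}\label{eq:decoder}
(\hat x,\hat\nu)\in\arg\min_{(z,\nu)}\|z\|_1\quad\text{subject to}\quad
\|T(\Phi z+\nu+\tau-q)\|_\infty\le\frac\delta2,\quad \|\nu\|_2\le\epsilon\sqrt m .
\end{equation}
The triangular matrix $T$ is determined by the scheme. For the greedy scheme it is the $r$-fold summation matrix. The following is a simplified form of our main result, Theorem~\ref{thm:main}.

\begin{thm}\label{thm:intro}
Fix an $r$th-order $\sd$ scheme as in Section~\ref{sec:basics}. Let $N\ge m\ge\ell\ge C_0k\log(eKN/k)$ and let $\Phi$ be an $m\times N$ sub-Gaussian matrix. With probability at least $1-e^{-c\ell}$ on $(\Phi,\tau)$, the following holds for all $x\in\R^N$ and all $\eta$ with $\|\eta\|_2\le\epsilon\sqrt m$ for which the quantizer is not overloaded. Every solution of \eqref{eq:decoder} satisfies
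\begin{equation}\label{eq:new}
\|\hat x-x\|_2\le C\left(\Big(\frac m\ell\Big)^{-r-1/2}\delta+\frac{\sigma_k(x)}{\sqrt k}+\sqrt{\frac m\ell}\,\epsilon\right).
\end{equation}
The constants $C_0,C,c$ do not depend on $m,\ell,k,N,K,\delta,\epsilon$.
\end{thm}

Thus a scheme of order $r$ has the guarantee that \eqref{eq:old} gives to a scheme of order $r+1$. We also establish the following.

\begin{itemize}
\item \textbf{Optimality among all decoders} (Corollary~\ref{cor:noise} and Theorem~\ref{thm:lower}). For a fixed alphabet size, $k\ge2$, $k\log(eN/k)\lesssim m\le N$ and $\epsilon\le\delta$, the smallest possible worst-case error over $k$-sparse signals is, up to constant factors,
\[
\Big(\frac{k\log(eN/k)}{m}\Big)^{r+1/2}\delta+\delta^{\frac1{2r+2}}\,\epsilon^{1-\frac1{2r+2}},
\]
and \eqref{eq:decoder} attains it. The noise term obtained from \eqref{eq:old} is the larger quantity $\delta^{\frac1{2r}}\epsilon^{1-\frac1{2r}}$.

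\item \textbf{One-bit quantization} (Section~\ref{sec:basics}). The results apply to one-bit schemes of every order. For the standard first-order one-bit modulator the rate improves from $m^{-1/2}$ to $m^{-3/2}$.

\item \textbf{Recovery without dither} (Theorem~\ref{thm:main}). If $\Phi$ is Gaussian, \eqref{eq:new} holds with $\tau=0$ for all $x$ with $\|x\|_2\ge\theta\delta$. For the greedy scheme, the encoder and the decoder are then exactly ones proposed in \cite{SWY}. Near the origin the improvement fails without dither (Remark~\ref{rem:dither}).

\item \textbf{Random noise and compressible signals} (Corollaries~\ref{cor:random} and~\ref{cor:compr}). For independent centered noise, a linear program removes the factor $\sqrt{m/\ell}$ from \eqref{eq:new}. We also improve the rate of \cite{SWY} on weak $\ell_p$ balls.
\end{itemize}

The bound \eqref{eq:old} holds for every stable scheme, while we use the linear form of the quantization rule. We do not treat the nonlinear rules of \cite{DD} or the long feedback filters of \cite{Gun,DGK}. We also keep $r$ fixed and do not track how the constants depend on it.

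\section{A/D conversion by $\sd$ schemes with linear rules}

\subsection{Basic properties}\label{sec:basics}

Let $S$ be the shift, $(Sy)_i=y_{i-1}$ with $y_0=0$, and let $D=I-S$. Given real numbers $g_1,\dots,g_r$, the scheme maps an input $y\in\R^m$ to $q\in\A^m$ by
\begin{equation}\label{eq:scheme}
q_i=Q_\A\Big(y_i+\sum_{j=1}^r g_ju_{i-j}\Big),\qquad (D^ru)_i=y_i-q_i,
\end{equation}
where $u_i=0$ for $i\le0$ and $Q_\A$ rounds to a nearest element of $\A$. We assume throughout that
\[
P(\omega):=(1-\omega)^r+\sum_{j=1}^rg_j\omega^j\quad\text{has no zeros in the closed unit disk.}
\]
The rounding error $v_i:=y_i+\sum_jg_ju_{i-j}-q_i$ satisfies $v=P(S)u$, that is,
\[
v=T(y-q),\qquad T:=P(S)D^{-r}.
\]
The matrix $T$ is lower triangular and Toeplitz, with unit diagonal. We use the symbols $S,D,T$ in every dimension.

The quantizer is \emph{not overloaded} by $y$ if $\|v\|_\infty\le\delta/2$, or equivalently if the argument of $Q_\A$ stays in $[-K\delta,K\delta]$. Write $\|\cdot\|_1$ also for the sum of the moduli of the coefficients of a power series. Without overload $\|u\|_\infty\le\|1/P\|_1\,\delta/2$, so the scheme is stable in the usual sense. Put $f(\omega):=1-(1-\omega)^r/P(\omega)$. Then $f(0)=0$, and the argument of $Q_\A$ at step $i$ is $y_i+(f(S)v)_i$. Using induction on $i$ for the first implication, we get
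\begin{equation}\label{eq:overload}
\|y\|_\infty\le\big(K-\tfrac12\|f\|_1\big)\delta\ \Longrightarrow\ \text{no overload}\ \Longrightarrow\ \|y\|_\infty\le\big(K+\tfrac12\|f\|_1\big)\delta .
\end{equation}
This is the familiar $\ell_1$ stability criterion; see, e.g., \cite{Gun}. Next, let $q\in\A^m$ be arbitrary. If the first $i-1$ outputs of the scheme agree with $q$, the argument of $Q_\A$ at step $i$ is $q_i+(T(y-q))_i$. Hence
\begin{equation}\label{eq:cell}
\|T(y-q)\|_\infty<\delta/2\ \Longrightarrow\ \text{$y$ is quantized to $q$, without overload.}
\end{equation}

\subsubsection*{The greedy scheme}
This is the case $P=1$. Here $T=D^{-r}$ and $\|f\|_1=2^r-1$.

\subsubsection*{One-bit schemes of every order}
Let $\A=\{\pm1\}$, so that $K=1$ and $\delta=2$, and let $0<\mu<1$. As is customary in circuit design \cite{NST}, we add poles to the noise transfer function. Take $P(\omega)=(1-a\omega)^{r-1}$ with $a=1-2^{-r}(1-\mu)$. The series $F=(1-\omega)/(1-a\omega)$ satisfies $\|F\|_1=2$ and $(1-\omega)(F-1)=-(1-a)\omega F$. Therefore
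\[
f=1-(1-\omega)F^{r-1}=\omega+(1-a)\,\omega\,(F+\dots+F^{r-1}),\qquad \|f\|_1\le1+2^r(1-a)=2-\mu .
\]
By \eqref{eq:overload}, no input with $\|y\|_\infty\le\mu$ overloads this scheme.

\subsection{Consistency for $\sd$ quantization: earlier work}

Thao and Vetterli \cite{TV} studied consistent decoding of $\sd$-quantized bandlimited signals. They showed that the consistent estimates form a convex set, and observed numerically that these estimates converge faster than linear reconstruction. In compressed sensing, the program \eqref{eq:decoder} with $T=D^{-r}$ and $\tau=0$ appears in \cite{SWY}, and its noise-free form is used in \cite{Wang}. Both analyses relax the $\ell_\infty$ constraint to an $\ell_2$ constraint and then use the singular values of $D^{-r}$. The relaxation discards the information carried by the times at which $v_i$ is close to $\pm\delta/2$. That information is the source of our extra power.

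\section{$\sd$ quantization for compressed sensing: sharp recovery guarantees}

\subsection{The algorithm}

The program \eqref{eq:decoder} is convex, and it is a linear program when $\epsilon=0$. Without overload the true pair $(x,\eta)$ is feasible, so $\|\hat x\|_1\le\|x\|_1$.

We outline the analysis for $\delta=1$ and $\epsilon=0$. With $h=\hat x-x$, both $v$ and $v+T\Phi h$ lie in the cube $[-\frac12,\frac12]^m$. Cut time into about $\ell$ blocks of length $b\approx m/\ell$. On a fixed fraction of the blocks, $T\Phi h$ bends by about $b^{r-1/2}\|h\|_2$. Comparing this with the width of the cube gives \eqref{eq:old}. However, on most blocks $v$ comes within $O(1/b)$ of both $\frac12$ and $-\frac12$ several times, and this limits the bending to $O(1/b)$.

The difficulty is to prove the last statement for all inputs at once. The sequence $v$ depends discontinuously on the input, one changed output symbol affects all later steps, and the noise and the tail of $x$ range over sets of full dimension. We deal with this in Proposition~\ref{prop:pin} by counting the output sequences that could stay away from the thresholds.

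\subsection{Preliminaries}

Constants denoted by $C,c$, with or without subscripts, are positive and depend only on $r$, $P$, $\theta$ and the parameter $\kappa$ below, unless stated otherwise. Those without subscripts may change from line to line. By scaling, we take $\delta=1$ in this subsection and in the proofs of the theorems.

\subsubsection{Random matrices and results from the literature}

\begin{defn}
A random variable $X$ is $\kappa$-sub-Gaussian if $\EE e^{uX}\le e^{\kappa^2u^2/2}$ for all $u\in\R$. A \emph{sub-Gaussian matrix} has independent $\kappa$-sub-Gaussian entries with mean zero and variance one.
\end{defn}

If $\Phi$ is such a matrix and $\|z\|_2=1$, the entries of $\Phi z$ are again independent and $\kappa$-sub-Gaussian, with mean zero and variance one. Besides the inequalities of Doob and Chernoff and the volumetric bounds on nets, we use two known results.

\begin{prop}[Invariance principle \cite{Pro}]\label{prop:donsker}
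For each $b$ let $X_{b,1},\dots,X_{b,b}$ be independent, with mean zero, variance one, and fourth moments bounded uniformly in both indices. Then the piecewise linear function on $[0,1]$ with value $b^{-1/2}\sum_{i'\le i}X_{b,i'}$ at $i/b$ converges in distribution in $C[0,1]$ to standard Brownian motion as $b\to\infty$.
\end{prop}

\begin{prop}[{\cite[Lemma 10.12]{FR}}]\label{prop:sets}
For integers $1\le s<N$ there are at least $(N/(4s))^{s/2}$ subsets of $\{1,\dots,N\}$ of size $s$, any two of which share fewer than $s/2$ elements.
\end{prop}

\subsubsection{Block decomposition}

Fix integers $n,b\ge1$ and consider the blocks $B_j=\{(j-1)b+1,\dots,jb\}$, $1\le j\le n$. For $y\in\R^{nb}$ let $y^{(j)}$ agree with $y$ on $B_j$ and vanish elsewhere, and define
\[
|y|_j:=\frac1{\sqrt b}\max_{i\in B_j}\big|(D^{-1}y^{(j)})_i\big|,\qquad \|y\|_*:=\frac1n\sum_{j=1}^n|y|_j .
\]
Vectors in $\R^m$ are first truncated, or padded with zeros, to length $nb$. By the Cauchy--Schwarz inequality $|y|_j\le\|y^{(j)}\|_2$, and so
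\begin{equation}\label{eq:star}
\|y\|_*\le\|y\|_2/\sqrt n,\qquad \|y\|_*\le\sqrt b\,\|y\|_\infty .
\end{equation}
We write $\chi:=b^{-1/2}(1,\dots,1)$, so that $|\chi|_j=1$.

Expand $P(\omega)=\sum_{s=0}^rp_s(1-\omega)^{r-s}$. Then $T=\sum_{s=0}^rp_sD^{-s}$, and $p_r=P(1)>0$ because $P(0)=1$ and $P$ has no zero in $[0,1]$. Put $A:=2\sum_s|p_s|\ge2$. For $1\le i\le b$, induction on $s$ gives
\begin{equation}\label{eq:taylor}
(D^{-s}y)_{(j-1)b+i}=\sum_{s'=1}^s\binom{i+s-s'-1}{s-s'}(D^{-s'}y)_{(j-1)b}+(D^{-s}y^{(j)})_{(j-1)b+i},
\end{equation}
where entries with index $0$ are zero. The binomial coefficient is a polynomial in $i$ of degree $s-s'$, and it is at most $b^{s-s'}$. The last term has modulus at most $b^{s-1/2}|y|_j$ if $s\ge1$, and at most $2b^{1/2}|y|_j$ if $s=0$. Consequently, on $B_j$,
\begin{equation}\label{eq:local}
Ty=(\text{a polynomial of degree}<r)+Ty^{(j)},\qquad |(Ty^{(j)})_i|\le Ab^{r-1/2}|y|_j .
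\end{equation}

Our first lemma says that a ball of $\|\cdot\|_*$ can be described with $O(n)$ bits, to the accuracy that we need.

\begin{lem}\label{lem:partition}
For $E>0$, the set $\{y:\|y\|_*\le E\}$ can be partitioned into at most $e^{C_1n}$ Borel classes with the following property. For each class there are $t_1,\dots,t_n>0$ such that
\[
\sum_{j=1}^nt_j\le C_1nEb^{r-1/2},\qquad |(T(y-y'))_i|\le t_j\quad\text{for all $y,y'$ in the class and $i\in B_j$.}
\]
\end{lem}

\begin{proof}
Let $a_j=\lceil|y|_j/E\rceil$, so that $\sum_ja_j\le2n$. Let $\xi_j\in\R^r$ have coordinates $E^{-1}b^{1/2-s}(D^{-s}y)_{jb}$, $1\le s\le r$; thus $\xi_0=0$. Classify $y$ by the list $(a_j,\lfloor\xi_j\rfloor)_{j\le n}$, with the floor taken in each coordinate.

By \eqref{eq:taylor} with $i=b$, there is a fixed $r\times r$ matrix $G$ with entries in $[0,1]$ such that $\|\xi_j-G\xi_{j-1}\|_\infty\le a_j$. Hence $\|\lfloor\xi_j\rfloor-G\lfloor\xi_{j-1}\rfloor\|_\infty\le a_j+r+1$. There are at most $\binom{3n}{n}\le8^n$ sequences $(a_j)$. For each of them, the number of sequences $(\lfloor\xi_j\rfloor)$ is at most $\prod_j(2a_j+2r+3)^r\le(2r+7)^{rn}$, by the arithmetic--geometric mean inequality.

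If $y,y'$ are in the same class, then $|y-y'|_j\le2a_jE$ and $|(D^{-s}(y-y'))_{(j-1)b}|\le Eb^{s-1/2}$ for $1\le s\le r$. By \eqref{eq:taylor} and \eqref{eq:local} we may take $t_j=A(r+2a_j)Eb^{r-1/2}$.
\end{proof}

\begin{defn}
Suppose that $2r+1$ divides $b$. Split $B_j$ into $2r+1$ consecutive intervals of equal length, and let $I_{j,0},\dots,I_{j,r}$ be the first, third, \dots, last of them. Let $\|v\|_\infty\le\frac12$. The block $B_j$ is \emph{$t$-pinned} for $v$ if each $I_{j,s}$ contains an index with $v_i\ge\frac12-t$ and an index with $v_i\le-\frac12+t$.
\end{defn}

A $t$-pinned block is $t'$-pinned for all $t'\ge t$, and every block is $1$-pinned.

\begin{lem}\label{lem:bend}
There is $C_2\ge1$ with the following property. If $B_j$ is $t$-pinned for $v$ and $\|v+Ty\|_\infty\le\frac12$, then for every $\beta\ge0$,
\[
\beta\le C_2\big(tb^{1/2-r}+|y-\beta\chi|_j\big).
\]
\end{lem}

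\begin{proof}
Let $w=Ty$. We have $w_i\le t$ wherever $v_i\ge\frac12-t$, and $w_i\ge-t$ wherever $v_i\le-\frac12+t$. So we can choose $i_s\in I_{j,s}$ with $(-1)^{r-s}w_{i_s}\le t$ for $0\le s\le r$. Consider the divided difference
\[
\Delta(w)=\sum_{s=0}^r\gamma_sw_{i_s},\qquad \gamma_s=\prod_{s'\ne s}(i_s-i_{s'})^{-1}.
\]
The sign of $\gamma_s$ is $(-1)^{r-s}$, and $\sum_s|\gamma_s|\le\Gamma:=(r+1)(2r+1)^rb^{-r}$. Hence $\Delta(w)\le\Gamma t$.

Applied to a polynomial of degree at most $r$, the functional $\Delta$ returns the coefficient of degree $r$. Since
\[
(T\chi^{(j)})_{(j-1)b+i}=b^{-1/2}\sum_{s=0}^rp_s\binom{i+s-1}{s},
\]
we get $\Delta(T\chi^{(j)})=b^{-1/2}p_r/r!$. By \eqref{eq:local},
\[
\beta b^{-1/2}\frac{p_r}{r!}=\Delta(w)-\Delta\big(T(y-\beta\chi)^{(j)}\big)\le\Gamma\big(t+Ab^{r-1/2}|y-\beta\chi|_j\big).
\]
This proves the lemma with $C_2=A(r+1)!\,(2r+1)^r/p_r$.
\end{proof}

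\subsubsection{Block estimates for sub-Gaussian matrices}

Set $\beta_0:=4C_2$. The next lemma takes the place of the restricted isometry property. Its lower estimate counts favorable blocks, in the manner of Mendelson's small-ball method \cite{Men}.

\begin{lem}\label{lem:matrix}
(a) If $\xi$ has independent $\kappa$-sub-Gaussian entries, then $\PP(\|\xi\|_*>C_3+u)\le e^{-un}$ for $u\ge0$.

(b) There are constants $\alpha\in(0,1)$, $b_1$ and $C_4\ge4$ with the following property. If $b\ge b_1$, $nb\le m$ and $n\ge Ck\log(eN/k)$, then with probability at least $1-2e^{-\alpha n/4}$ both of the following hold.
\begin{itemize}
\item[(M1)] $\alpha\|z\|_2\le\|\Phi z\|_*\le C_4\|z\|_2$ for all $2k$-sparse $z$.
\item[(M2)] Whenever $\|h\|_1\le4\sqrt k\|h\|_2$, at least $\alpha n$ indices $j$ satisfy $\big|\Phi h-\beta_0\|h\|_2\,\chi\big|_j\le2\|h\|_2$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Doob's inequality for exponentials of the partial sums gives $\PP(|\xi|_j\ge u)\le2e^{-u^2/(2\kappa^2)}$. Hence $\EE e^{|\xi|_j}\le e^{C_3}$. The blocks are independent, so Markov's inequality for $e^{n\|\xi\|_*}$ gives the claim.

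(b) Let $8\alpha$ be the probability that a standard Brownian path on $[0,1]$ lies at uniform distance less than $1$ from the function $t\mapsto\beta_0t$. This probability is positive. There is $b_1$ such that
\[
\PP(|\Phi z-\beta_0\chi|_j\le1)\ge4\alpha
\]
for all $b\ge b_1$, all $j$, all unit vectors $z$ and all sub-Gaussian matrices with parameter $\kappa$. Indeed, a sequence of counterexamples with $b\to\infty$ would contradict Proposition~\ref{prop:donsker}, because the set of paths in question is open. By Chernoff's inequality, for a fixed unit vector $z$,
\begin{equation}\label{eq:tube}
\#\{j:|\Phi z-\beta_0\chi|_j\le1\}\ge2\alpha n
\end{equation}
with probability at least $1-e^{-\alpha n/2}$.

Put $C_4=2(C_3+2)$, $\varrho=\alpha/(3C_4)$ and $s=\min\{N,\lceil16/\varrho^2\rceil k\}$. Choose a $\varrho$-net in the unit sphere of each $s$-dimensional coordinate subspace. This can be done with at most $(3eN/(\varrho s))^s$ points in total, and that number is at most $e^{\alpha n/4}$ by the hypothesis on $n$. With probability at least $1-2e^{-\alpha n/4}$, every net point satisfies \eqref{eq:tube} and $\|\Phi z\|_*\le C_3+2$. Assume that this event occurs. As $\varrho\le1/2$, the usual net argument gives $\|\Phi z\|_*\le C_4\|z\|_2$ for all $s$-sparse $z$. This includes the upper bound in (M1).

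For (M2), let $\|h\|_2=1$. Write $h=h^0+h^1+\cdots$, where $h^0$ holds the $s$ largest entries, $h^1$ the next $s$, and so on. If $s=N$ then $h=h^0$. Otherwise $\sum_{i\ge1}\|h^i\|_2\le\|h\|_1/\sqrt s\le\varrho$. In both cases $1-\varrho\le\|h^0\|_2\le1$, so some net point $z$ in the coordinate subspace of $h^0$ has $\|h^0-z\|_2\le2\varrho$. Thus $\|\Phi(h-z)\|_*\le3C_4\varrho=\alpha$, and $|\Phi(h-z)|_j>1$ for at most $\alpha n$ indices $j$. Together with \eqref{eq:tube} this proves (M2).

Finally, (M2) applies to every $2k$-sparse $z$ and gives $\|\Phi z\|_*\ge\alpha(\beta_0-2)\|z\|_2\ge\alpha\|z\|_2$.
\end{proof}

\subsubsection{Most blocks are pinned}

Call a random vector \emph{spread} if its entries are independent and each entry, reduced modulo $1$, has a density that is at most $1/\vartheta$ everywhere and at least $\vartheta$ on some arc of length $\vartheta$. We fix $\vartheta\in(0,\theta]$, depending only on $\theta$, so that the following vectors are spread:
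\begin{itemize}
\item $y+\tau$, where $y$ is deterministic and $\tau$ is the dither;
\item any vector with independent centered Gaussian entries of variance at least $\theta^2/4$.
\end{itemize}
The first case is clear. In the second, the density of $\mathcal N(0,\theta^2/4)$ modulo $1$ is continuous and positive, and a further convolution preserves its upper and lower bounds.

\begin{lem}\label{lem:escape}
There are constants $W\in\mathbb N$ and $c_1$ with the following property. Let $\zeta\in\R^W$ be spread, let $0<t\le1$, and let $Z\subset\R^W$ be a product of closed intervals of length at most $1-t/2$. Then at most one $q\in\Z^W$ satisfies $T(\zeta-q)\in Z$, and the probability that there is one is at most $1-c_1t$.
\end{lem}

\begin{proof}
Let $d=\frac\vartheta2(1,\dots,1)$. The entry $(Td)_i$ is a polynomial in $i$ of degree $r\ge1$, so we can fix $W$ such that $\Lambda:=\|Td\|_\infty\ge2$ in dimension $W$.

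Measure distances in $\R^W$ by the norm $\|T\cdot\|_\infty$. Distinct points of $\Z^W$ are at distance at least $1$, as one sees from the first coordinate in which they differ. The closed convex sets $q+T^{-1}Z$, $q\in\Z^W$, have diameter at most $1-t/2$. They are therefore at distance at least $t/2$ from each other, which proves uniqueness. Let $U$ be their union.

A segment $y+[0,1]d$ has length $\Lambda\ge2$. If it meets at most one of the sets, a part of length at least $1$ lies outside $U$. If it meets two or more, it contains a gap of length at least $t/2$ between consecutive ones. In either case $\{s\in[0,1]:y+sd\notin U\}$ has measure at least $t/(2\Lambda)$.

Let $Q=y^0+[0,\vartheta]^W$ be a cube that projects onto the product of the arcs from the definition of a spread vector, and let $Q'=y^0+[0,\vartheta/2]^W$. Then $Q'+sd\subset Q$ for $s\in[0,1]$. By Fubini's theorem,
\[
\operatorname{vol}(Q\setminus U)\ge\int_0^1\operatorname{vol}\big((Q'+sd)\setminus U\big)\,ds\ge\Big(\frac\vartheta2\Big)^W\frac t{2\Lambda}.
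\]
The set $U$ is $\Z^W$-periodic and $Q$ projects injectively to the torus. Hence $\PP(\zeta\notin U)\ge\vartheta^W\operatorname{vol}(Q\setminus U)\ge c_1t$.
\end{proof}

\begin{prop}\label{prop:pin}
Suppose that $(2r+1)W$ divides $b$ and that $nb\le m$. Let $\zeta\in\R^m$ be spread, let $E>0$, and let
\[
t\ge C_5\big(Eb^{r-1/2}+1/b\big).
\]
With probability at least $1-e^{-c_2nbt}$, the following holds for all $y\in\R^m$ and $q\in(\Z+\frac12)^m$. If $\|y-\zeta\|_*\le E$ and $v=T(y-q)$ satisfies $\|v\|_\infty\le\frac12$, then all but at most $\alpha n/2$ blocks are $t$-pinned for $v$.
\end{prop}

\begin{proof}
We may assume that $t<1$ and, since $T$ is lower triangular, that $m=nb$. Fix a representative of each class in Lemma~\ref{lem:partition}.

\emph{Step 1: reduction to finitely many boxes.} Suppose that the conclusion fails for some $y$ and $q$. Let $e$ be the representative of the class of $y-\zeta$, and let $t_1,\dots,t_n$ be the numbers attached to that class. If $C_5\ge16C_1/\alpha$, at most $\alpha n/4$ indices have $t_j>t/4$. So there is a set $J$ of at least $\alpha n/4$ indices $j$ such that $t_j\le t/4$ and $B_j$ is not $t$-pinned. For each $j\in J$ there is an interval $I_j\in\{I_{j,0},\dots,I_{j,r}\}$ on which $v$ takes all its values in $[-\frac12,\frac12-t]$, or all its values in $[-\frac12+t,\frac12]$.

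The vector $T(\zeta+e-q)$ differs from $v$ by at most $t_j$ on $B_j$. Enlarging the range of each $v_i$ by $t_j$ at both ends, we find
\begin{equation}\label{eq:box}
T(\zeta+e-q)\in Z_1\times\dots\times Z_m .
\end{equation}
Here $Z_i$ is a closed interval. Its length is $1-t+2t_j\le1-t/2$ if $i\in I_j$ with $j\in J$, and $1+2t_j$ for all other $i\in B_j$. The vector $e$ and the box are determined by the class and by one of $2r+3$ alternatives for each block. They therefore belong to a deterministic list of at most $e^{C_1n}(2r+3)^n$ possibilities.

\emph{Step 2: counting output sequences.} Fix one such $e$ and box. Let $M_i$ be the number of $(q_1,\dots,q_i)\in(\Z+\frac12)^i$ that satisfy the first $i$ conditions in \eqref{eq:box}, with $M_0=1$. It is a function of $\zeta_1,\dots,\zeta_i$.

Let $i\in B_j$ lie outside the selected intervals. Given $\zeta_1,\dots,\zeta_{i-1}$ and a prefix $(q_1,\dots,q_{i-1})$, the $i$th condition says that $\zeta_i-q_i$ lies in a fixed interval of length $1+2t_j$. A half-open subinterval of length $1$ accounts for exactly one value of $q_i$. The rest accounts for at most $2t_j/\vartheta$ values in expectation. Summing over prefixes,
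\[
\EE[M_i\mid\zeta_1,\dots,\zeta_{i-1}]\le(1+2t_j/\vartheta)M_{i-1}.
\]
Now split each $I_j$, $j\in J$, into windows $\{i+1,\dots,i+W\}$. Because $T$ is Toeplitz, the conditions on a window, given the past and a prefix, have the form considered in Lemma~\ref{lem:escape}, with a translated box. Hence
\[
\EE[M_{i+W}\mid\zeta_1,\dots,\zeta_i]\le(1-c_1t)M_i .
\]
There are at least $\alpha nb/(4(2r+1)W)$ windows. With $2c_2:=c_1\alpha/(4(2r+1)W)$, we obtain
\[
\PP\big(\text{\eqref{eq:box} holds for some }q\big)\le\EE M_m\le\exp\Big(\frac{2b}\vartheta\sum_jt_j-2c_2nbt\Big).
\]
Summing over the list from Step 1 bounds the probability of failure by $\exp\big(Cn(1+Eb^{r+1/2})-2c_2nbt\big)$, where $C$ does not depend on $C_5$. This is at most $e^{-c_2nbt}$ once $C_5\ge C/c_2$.
\end{proof}

\subsection{Error estimates}

Let $b_0$ be the least multiple of $(2r+1)W$ that is at least $b_1$. In this subsection $\|\cdot\|_*$ is defined with
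\[
b=b_0\lceil m/\ell\rceil,\qquad n=\lfloor m/b\rfloor .
\]
If $2b_0\le\ell\le m$, then $m/\ell\le b\le2b_0m/\ell$ and $\ell/(4b_0)\le n\le\ell$.

\begin{thm}\label{thm:main}
Fix a scheme as in Section~\ref{sec:basics} and $\theta\in(0,1/2]$. Let $1\le k\le N$ and $m\ge\ell\ge C_0k\log(eN/k)$, and put
\[
L:=\min\Big\{\frac m\ell,\ 1+\frac k\ell\log\frac{Km}\ell\Big\}.
\]
Consider either of the following settings.
\begin{itemize}
\item[(A)] $\Phi$ is an $m\times N$ sub-Gaussian matrix, $\tau$ is independent of $\Phi$ and uniform on $[-\theta\delta,\theta\delta]^m$, and $\mathcal X=\R^N$.
\item[(B)] $\Phi$ is an $m\times N$ standard Gaussian matrix, $\tau=0$, and $\mathcal X=\{x:\|x\|_2\ge\theta\delta\}$.
\end{itemize}
Then the following holds with probability at least $1-e^{-c\ell}$.

Let $x\in\mathcal X$ and $\eta\in\R^m$, and suppose that $\Phi x+\eta+\tau$ is quantized to $q$ without overload. Every pair $(z,\nu)$ with $\|z\|_1\le\|x\|_1$ and $\|T(\Phi z+\nu+\tau-q)\|_\infty\le\delta/2$ satisfies
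\begin{equation}\label{eq:general}
\|z-x\|_2\le C\left(L\Big(\frac m\ell\Big)^{-r-1/2}\delta+\frac{\sigma_k(x)}{\sqrt k}+\|\eta\|_*+\|\nu\|_*\right).
\end{equation}
In particular, if $\|\eta\|_2\le\epsilon\sqrt m$, every solution of \eqref{eq:decoder} satisfies
\begin{equation}\label{eq:main}
\|\hat x-x\|_2\le C\left(L\Big(\frac m\ell\Big)^{-r-1/2}\delta+\frac{\sigma_k(x)}{\sqrt k}+\sqrt{\frac m\ell}\,\epsilon\right).
\end{equation}
\end{thm}

Under the hypotheses of Theorem~\ref{thm:intro} we have $L\le2$, so that theorem follows. For $m>N$ the factor $L$ grows at most logarithmically in $m$. Since $L\le m/\ell$, the bound \eqref{eq:main} is never weaker than \eqref{eq:old}, up to the constant.

\begin{proof}
Take $\delta=1$. By \eqref{eq:star}, the estimate \eqref{eq:main} follows from \eqref{eq:general}, so we prove the latter.

\emph{Step 1: the good event.} Put
\[
L_0=1+\frac k\ell\log\frac{Km}\ell,\qquad R=\frac{\sqrt b}\alpha\,(K+\|f\|_1+2),\qquad \rho=\frac{b^{-r-1/2}}{2C_4}.
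\]
Let $\mathcal Y$ be the set of $2k$-sparse vectors of Euclidean norm at most $R$. In setting (B) require also that the norm be at least $\theta/2$. For each coordinate subspace of dimension $\min\{2k,N\}$, choose a maximal $\rho$-separated subset of its intersection with $\mathcal Y$. The union $\mathcal N$ of these sets is deterministic, and
\[
\log|\mathcal N|\le2k\log(eN/k)+2k\log(1+2R/\rho)\le C\ell L_0 .
\]
For a constant $C_6\ge2C_5$ and $a=0,1,2,\dots$, define
\[
t^{(a)}=\frac{2^aC_6L_0}b,\qquad E^{(a)}=\frac{t^{(a)}b^{1/2-r}}{2C_5}.
\]
Each pair $(E^{(a)},t^{(a)})$ satisfies the hypothesis of Proposition~\ref{prop:pin}, and $E^{(a)}\ge b^{-r-1/2}=2C_4\rho$.

For $x^\circ\in\mathcal N$ the vector $\zeta=\Phi x^\circ+\tau$ is spread. In setting (A) this holds conditionally on $\Phi$, and in setting (B) it holds because $\|x^\circ\|_2\ge\theta/2$. So the conclusion of Proposition~\ref{prop:pin} holds for all $x^\circ\in\mathcal N$ and all $a$, except with probability
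\[
|\mathcal N|\sum_{a\ge0}\exp(-c_22^aC_6L_0n)\le e^{-n},
\]
provided that $C_6$ is large enough. We assume this event, together with (M1) and (M2). If $C_0$ is large enough, Lemma~\ref{lem:matrix}(b) applies and the total probability of failure is at most $e^{-n}+2e^{-\alpha n/4}\le e^{-c\ell}$.

\emph{Step 2: pinning for the true input.} Let $x,\eta,q$ be as in the statement, and set
\[
v=T(\Phi x+\eta+\tau-q),\qquad E=C_4\frac{\sigma_k(x)}{\sqrt k}+\|\eta\|_* .
\]
We claim that all but at most $\alpha n/2$ blocks are $t$-pinned for $v$, where
\begin{equation}\label{eq:t}
t=\min\{1,t^{(0)}\}+(8C_5+1/\theta)Eb^{r-1/2}\le C\big(L/b+Eb^{r-1/2}\big).
\end{equation}
This is trivial when $t\ge1$. So assume that $t<1$, which implies $E<\theta$ and $t^{(0)}<1$.

Let $x'$ retain the $2k$ largest entries of $x$. Split $x-x'$ into $k$-sparse pieces in decreasing order of magnitude. The Euclidean norms of the pieces sum to at most $\sigma_k(x)/\sqrt k$. By (M1),
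\[
\|\Phi(x-x')+\eta\|_*\le E,\qquad\text{and also}\qquad\|x-x'\|_2\le E/C_4\le\theta/4 .
\]
By \eqref{eq:overload}, $\|\Phi x+\eta\|_\infty\le K+\|f\|_1+1$. Hence (M1) and \eqref{eq:star} give $\alpha\|x'\|_2\le\|\Phi x'\|_*\le\sqrt b(K+\|f\|_1+1)+1$, so $\|x'\|_2\le R$. In setting (B) we also have $\|x'\|_2\ge\theta/2$. Thus $x'\in\mathcal Y$, and there is $x^\circ\in\mathcal N$ such that $x'-x^\circ$ is $2k$-sparse and has norm at most $\rho$.

Let $a\ge0$ be minimal with $E^{(a)}\ge2E$. Then
\[
\|(\Phi x+\eta+\tau)-(\Phi x^\circ+\tau)\|_*\le E+C_4\rho\le E^{(a)}.
\]
By Step 1, all but at most $\alpha n/2$ blocks are $t^{(a)}$-pinned. Minimality of $a$ gives $t^{(a)}\le\max\{t^{(0)},8C_5Eb^{r-1/2}\}\le t$, and the claim follows.

\emph{Step 3: one good block suffices.} Let $h=z-x$ and $e=\nu-\eta$. We may assume that $\|h\|_2>\sigma_k(x)/\sqrt k$. Let $\Omega$ index the $k$ largest entries of $x$. From $\|z\|_1\le\|x\|_1$ we get $\|h_{\Omega^c}\|_1\le\|h_\Omega\|_1+2\sigma_k(x)$, and so $\|h\|_1\le4\sqrt k\|h\|_2$.

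At least $\alpha n$ blocks satisfy the inequality in (M2). At most $\alpha n/2$ blocks are not $t$-pinned, and at most $\alpha n/4$ have $|e|_j>4\|e\|_*/\alpha$. So some $t$-pinned block $B_j$ satisfies
\[
\big|\Phi h+e-\beta_0\|h\|_2\,\chi\big|_j\le2\|h\|_2+4\|e\|_*/\alpha .
\]
Moreover $v+T(\Phi h+e)=T(\Phi z+\nu+\tau-q)$ has $\ell_\infty$ norm at most $\frac12$. Lemma~\ref{lem:bend}, with $y=\Phi h+e$ and $\beta=\beta_0\|h\|_2=4C_2\|h\|_2$, now yields
\[
4\|h\|_2\le tb^{1/2-r}+2\|h\|_2+4\|e\|_*/\alpha .
\]
Inserting \eqref{eq:t} and using $b\ge m/\ell$ gives \eqref{eq:general}.
\end{proof}

We record three consequences. In each of them we work in setting (A) or (B) with $m\le N$, and the assertions concern signals in $\mathcal X$ for which the quantizer is not overloaded. We write $\ell_0:=\lceil C_0k\log(eKN/k)\rceil$, so that $L\le2$ whenever $\ell_0\le\ell\le m$.

\begin{cor}[Adversarial noise]\label{cor:noise}
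Let $m\ge\ell_0$ and $0\le\epsilon\le\delta$. With probability at least $1-e^{-c\ell_0}$, for all $x$ and all $\eta$ with $\|\eta\|_2\le\epsilon\sqrt m$, every solution of \eqref{eq:decoder} satisfies
\[
\|\hat x-x\|_2\le C\left(\Big(\frac{k\log(eKN/k)}m\Big)^{r+1/2}\delta+\delta^{\frac1{2r+2}}\epsilon^{1-\frac1{2r+2}}+\frac{\sigma_k(x)}{\sqrt k}\right).
\]
\end{cor}

\begin{proof}
Put $\ell_1=m(\epsilon/\delta)^{1/(r+1)}\le m$ and apply \eqref{eq:main} with $\ell=\max\{\ell_0,\lceil\ell_1\rceil\}$. Use $\ell\le\max\{\ell_0,2\ell_1\}$ in the first term and $\ell\ge\ell_1$ in the last.
\end{proof}

\begin{cor}[Random noise]\label{cor:random}
Let $m\ge\ell\ge\ell_0$, and let $\eta$ have independent centered entries with $|\eta_i|\le\epsilon$. Replace the constraint $\|\nu\|_2\le\epsilon\sqrt m$ in \eqref{eq:decoder} by $\|\nu\|_*\le(C_3+1)\epsilon$, which gives a linear program. With probability at least $1-2e^{-c\ell}$, for all $x$, every solution satisfies
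\[
\|\hat x-x\|_2\le C\left(\Big(\frac m\ell\Big)^{-r-1/2}\delta+\frac{\sigma_k(x)}{\sqrt k}+\epsilon\right).
\]
\end{cor}

\begin{proof}
We may assume that $\epsilon>0$. By Hoeffding's lemma, and since $\kappa\ge1$, the entries of $\eta/\epsilon$ are $\kappa$-sub-Gaussian. Lemma~\ref{lem:matrix}(a) shows that $\|\eta\|_*\le(C_3+1)\epsilon$ with probability at least $1-e^{-n}$. In that case $(x,\eta)$ is feasible, and \eqref{eq:general} applies.
\end{proof}

\begin{cor}[Compressible signals]\label{cor:compr}
Let $0<p<1$, $\epsilon=0$, $M=m/\log(eKN)$ and $\gamma=\frac{r+1/2}{r+1/p}$. If $M\ge C$, then with probability at least $1-\exp(-cM^\gamma\log(eKN))$,
\[
\|\hat x-x\|_2\le C(1+\delta)\,M^{-(1/p-1/2)\gamma}
\]
for every $x$ whose $j$th largest entry has modulus at most $j^{-1/p}$ for all $j$. Here $C$ depends also on $p$.
\end{cor}

In \cite{SWY} the role of $\gamma$ is played by the smaller number $\frac{r-1/2}{r+1/p-1}$.

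\begin{proof}
Take $k=\lceil M^\gamma\rceil$ and $\ell=\lceil C_0k\log(eKN)\rceil$. As $\gamma<1$, we have $k\le\ell\le m\le N$ for large $M$. In \eqref{eq:main} use $\sigma_k(x)/\sqrt k\le Ck^{1/2-1/p}$, $\ell/m\le CM^{\gamma-1}$ and $(1-\gamma)(r+\frac12)=(\frac1p-\frac12)\gamma$.
\end{proof}

\subsection{Lower bounds}

The next theorem matches Corollary~\ref{cor:noise} for sparse signals whenever $K$ is bounded by a fixed power of $eN/k$. Its proof adapts the pigeonhole method of discrepancy theory \cite{Spe}.

\begin{thm}\label{thm:lower}
Consider setting (A) with $K\ge\theta+\|f\|_1/2$, so that the dither alone does not overload the quantizer. Let $2\le k\le N$, $m\ge k\log(eN/k)$ and $0\le\epsilon\le\delta$. With probability at least $1-e^{-ck\log(eN/k)}$, there are a $k$-sparse $x$ and a vector $\eta$ with $\|\eta\|_2\le\epsilon\sqrt m$ such that $\Phi x+\eta+\tau$ and $\tau$ have the same quantization, neither causes overload, and
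\begin{equation}\label{eq:lower}
\|x\|_2\ge c\left(\Big(\frac{k\log(eN/k)}m\Big)^{r+1/2}\delta+\delta^{\frac1{2r+2}}\epsilon^{1-\frac1{2r+2}}\right).
\end{equation}
Consequently every decoder, even one that knows $\Phi$ and $\tau$, has error at least $\|x\|_2/2$ for one of the signals $x$ and $0$.
\end{thm}

\begin{proof}
Take $\delta=1$. Let $v$ be the rounding error for the input $\tau$, and let $d_i=\frac12-|v_i|$. Modulo $1$, $v_i$ equals $\tau_i$ plus a function of $\tau_1,\dots,\tau_{i-1}$. Hence
\begin{equation}\label{eq:margin}
\PP(d_i\le s\mid\tau_1,\dots,\tau_{i-1})\le s/\theta\qquad(s\ge0).
\end{equation}
Put $\mathcal U=\{y\in\R^m:|(Ty)_i|<d_i\text{ for all }i\}$. By \eqref{eq:cell}, it suffices to find $x$ and $\eta$ of the stated sizes with $\Phi x+\eta\in\mathcal U$.

\emph{Step 1: a small family of cells.} Let $n\in\{1,\dots,m\}$, to be chosen later. Put $b=\lceil m/n\rceil$ and $\rho=b^{-r-1/2}\ge(n/(2m))^{r+1/2}$. Apply Lemma~\ref{lem:partition} with $E=(C_3+4)\rho$, padding with zeros. The classes are deterministic, and each has $b\sum_jt_j\le Cn$.

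Fix a class, and let $i\le m$ lie in $B_j$. As $y$ ranges over the class, $(Ty)_i$ stays in an interval of length $t_j$. Cover this interval by $M_i=\lfloor t_j/d_i\rfloor+1$ consecutive half-open intervals of length $d_i$. Doing so for all $i$ splits the class into at most $\prod_iM_i$ \emph{cells}, and the difference of two vectors in the same cell lies in $\mathcal U$. By \eqref{eq:margin},
\[
\EE\big[\sqrt{M_i}\mid\tau_1,\dots,\tau_{i-1}\big]\le1+\sum_{s\ge1}(\sqrt{s+1}-\sqrt s)\frac{t_j}{\theta s}\le1+\frac{2t_j}\theta .
\]
Therefore $\EE\prod_i\sqrt{M_i}\le e^{C'n}$ for a constant $C'$. Call the class \emph{tame} if $\prod_iM_i\le e^{2(C'+4)n}$. Each class is tame with probability at least $1-e^{-4n}$.

Let $\mathcal P$ be the family of all cells of tame classes. It depends only on $\tau$, and $|\mathcal P|\le e^{C_7n}$ with $C_7\ge1$. By Lemma~\ref{lem:matrix}(a) and the independence of $\Phi$ and $\tau$, every fixed $z$ with $\|z\|_2\le\rho$ satisfies
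\begin{equation}\label{eq:covered}
\PP(\Phi z\text{ lies in no cell of }\mathcal P)\le2e^{-4n}.
\end{equation}

\emph{Step 2: the case $m\epsilon^{1/(r+1)}\le k\log(eN/k)$.} Here the first term in \eqref{eq:lower} is the larger one. Take $n=\lceil k\log(eN/k)/(12C_7)\rceil$ and a large constant $H\ge1$. Consider two subsets of the Euclidean ball of radius $\rho$. The first is a $(\rho/H)$-separated set of at least $H^k$ vectors supported on the first $k$ coordinates. The second consists of the indicators of the sets in Proposition~\ref{prop:sets} with $s=\lfloor k/2\rfloor$, scaled to have norm $\rho$. It is $\rho$-separated and has at least $(N/(2k))^{k/6}$ elements. In each set all differences are $k$-sparse. If $H$ is large enough, the larger set $X$ satisfies
\[
|X|\ge H^{k/2}\Big(\frac N{2k}\Big)^{k/12}>2e^{C_7}\Big(\frac{eN}k\Big)^{k/12}\ge2e^{C_7n}.
\]
By \eqref{eq:covered} and Markov's inequality, with probability at least $1-4e^{-4n}$ at least half of the points $z\in X$ have $\Phi z$ in a cell of $\mathcal P$. Two such points $z\ne z'$ then share a cell. Take $x=z-z'$ and $\eta=0$. We have $\Phi x\in\mathcal U$ and $\|x\|_2\ge\rho/H$, which gives \eqref{eq:lower}.

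\emph{Step 3: the case $m\epsilon^{1/(r+1)}>k\log(eN/k)$.} Now the second term in \eqref{eq:lower} is the larger one. Take $n=\lceil m\epsilon^{1/(r+1)}\rceil$, so that $n\le m$ and $n\le2m\epsilon^{1/(r+1)}$. Let $x=(\rho',0,\dots,0)$ with $\rho'=c'\epsilon^{1-1/(2r+2)}$. If $c'\le2^{-r-1/2}$, then $\rho'\le\rho$.

Given $\tau$, let $\pi(V)$ be the probability that $\Phi x$ lies in the cell $V\in\mathcal P$. The cells with $\pi(V)<e^{-(C_7+4)n}$ have total probability at most $e^{-4n}$. So by \eqref{eq:covered}, with probability at least $1-3e^{-4n}$, the vector $\Phi x$ lies in a cell $V$ with $\pi(V)\ge e^{-(C_7+4)n}$.

Hold this cell fixed. Let $y'$ be an independent copy of $\Phi x$, and put $\bar y=\EE[y'\mid y'\in V]$ and $\eta=-\bar y$. Since $\Phi x-y'\in\mathcal U$ for every $y'\in V$, averaging gives $\Phi x+\eta\in\mathcal U$. By Jensen's inequality, for every $w\in\R^m$,
\[
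e^{\langle w,\bar y\rangle}\le\frac{\EE e^{\langle w,y'\rangle}}{\pi(V)}\le\exp\Big(\tfrac12(\kappa\rho')^2\|w\|_2^2+(C_7+4)n\Big).
\]
The choice $w=\bar y/(\kappa\rho')^2$ yields
\[
\|\eta\|_2^2\le2(\kappa\rho')^2(C_7+4)n\le4(\kappa c')^2(C_7+4)\,m\epsilon^2\le m\epsilon^2
\]
if $c'$ is small enough.

In both cases the probability of failure is at most $4e^{-4n}\le e^{-n}$, and $n\ge ck\log(eN/k)$.
\end{proof}

\begin{rem}\label{rem:dither}
One cannot drop both the dither and the lower bound on $\|x\|_2$ from Theorem~\ref{thm:main}. Consider the greedy scheme with $K\ge2^r$ and $\tau=0$. The argument of $Q_\A$ at step $i$ is $(D^{-r}y)_i$ plus a multiple of $\delta/2$ determined by $q_1,\dots,q_{i-1}$, and the thresholds of $Q_\A$ lie in $\delta\Z$. By induction on $i$, the inputs $y$ and $y/2$ have the same quantization whenever $\|D^{-r}y\|_\infty<\delta/2$. By \eqref{eq:overload}, neither causes overload. Kolmogorov's maximal inequality shows that, with probability at least $0.99$, the first column $\phi$ of $\Phi$ satisfies $\|D^{-r}\phi\|_\infty<10m^{r-1/2}$. In that case the signals $x=(\delta m^{-r+1/2}/20,0,\dots,0)$ and $x/2$ cannot be distinguished. So, for undithered greedy quantization and a guarantee that includes signals near the origin, the power of $m$ in \eqref{eq:old} is sharp.
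\end{rem}

\begin{thebibliography}{99}

\bibitem{BFNPW} R.~Baraniuk, S.~Foucart, D.~Needell, Y.~Plan, and M.~Wootters. Exponential decay of reconstruction error from binary measurements of sparse signals. \emph{IEEE Trans. Inform. Theory}, 63, 2017.

\bibitem{CRT} E.~J. Cand\`es, J.~Romberg, and T.~Tao. Stable signal recovery from incomplete and inaccurate measurements. \emph{Comm. Pure Appl. Math.}, 59, 2006.

\bibitem{CY} J.~Chen and M.~Yuan. Optimal quantized compressed sensing via projected gradient descent. arXiv:2407.04951.

\bibitem{CG} E.~Chou and C.~S. G\"unt\"urk. Distributed noise-shaping quantization: I. Beta duals of finite frames and near-optimal quantization of random measurements. \emph{Constr. Approx.}, 44, 2016.

\bibitem{DD} I.~Daubechies and R.~DeVore. Approximating a bandlimited function using very coarsely quantized data: a family of stable sigma-delta modulators of arbitrary order. \emph{Ann. of Math.}, 158, 2003.

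\bibitem{DGK} P.~Deift, C.~S. G\"unt\"urk, and F.~Krahmer. An optimal family of exponentially accurate one-bit sigma-delta quantization schemes. \emph{Comm. Pure Appl. Math.}, 64, 2011.

\bibitem{Don} D.~L. Donoho. Compressed sensing. \emph{IEEE Trans. Inform. Theory}, 52, 2006.

\bibitem{FKS} J.-M. Feng, F.~Krahmer, and R.~Saab. Quantized compressed sensing for partial random circulant matrices. arXiv:1702.04711.

\bibitem{FR} S.~Foucart and H.~Rauhut. \emph{A Mathematical Introduction to Compressive Sensing}. Birkh\"auser, 2013.

\bibitem{GVT} V.~K. Goyal, M.~Vetterli, and N.~T. Thao. Quantized overcomplete expansions in $\R^N$: analysis, synthesis, and algorithms. \emph{IEEE Trans. Inform. Theory}, 44, 1998.

\bibitem{Gun} C.~S. G\"unt\"urk. One-bit sigma-delta quantization with exponential accuracy. \emph{Comm. Pure Appl. Math.}, 56, 2003.

\bibitem{GLPSY} C.~S. G\"unt\"urk, M.~Lammers, A.~M. Powell, R.~Saab, and \"O.~Y{\i}lmaz. Sobolev duals for random frames and $\sd$ quantization of compressed sensing measurements. \emph{Found. Comput. Math.}, 13, 2013.

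\bibitem{HS} T.~Huynh and R.~Saab. Fast binary embeddings and quantized compressed sensing with structured matrices. \emph{Comm. Pure Appl. Math.}, 73, 2020. arXiv:1801.08639.

\bibitem{Jac} L.~Jacques. Error decay of (almost) consistent signal estimations from quantized Gaussian random projections. \emph{IEEE Trans. Inform. Theory}, 62, 2016. arXiv:1406.0022.

\bibitem{KSY} F.~Krahmer, R.~Saab, and \"O.~Y{\i}lmaz. Sigma-Delta quantization of sub-Gaussian frame expansions and its application to compressed sensing. \emph{Inf. Inference}, 3, 2014. arXiv:1306.4549.

\bibitem{MM} N.~Matsumoto and A.~Mazumdar. Binary iterative hard thresholding converges with optimal number of measurements for 1-bit compressed sensing. In \emph{Proc. IEEE FOCS}, 2022.

\bibitem{Men} S.~Mendelson. Learning without concentration. \emph{J. ACM}, 62, 2015.

\bibitem{NST} S.~R. Norsworthy, R.~Schreier, and G.~C. Temes, editors. \emph{Delta-Sigma Data Converters: Theory, Design, and Simulation}. IEEE Press, 1997.

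\bibitem{PW} A.~M. Powell and J.~T. Whitehouse. Error bounds for consistent reconstruction: random polytopes and coverage processes. \emph{Found. Comput. Math.}, 16, 2016. arXiv:1405.7094.

\bibitem{Pro} Yu.~V. Prokhorov. Convergence of random processes and limit theorems in probability theory. \emph{Theory Probab. Appl.}, 1, 1956.

\bibitem{RG} S.~Rangan and V.~K. Goyal. Recursive consistent estimation with bounded noise. \emph{IEEE Trans. Inform. Theory}, 47, 2001.

\bibitem{SWY} R.~Saab, R.~Wang, and \"O.~Y{\i}lmaz. Quantization of compressive samples with stable and robust recovery. \emph{Appl. Comput. Harmon. Anal.}, 44, 2018. arXiv:1504.00087.

\bibitem{SWY2} R.~Saab, R.~Wang, and \"O.~Y{\i}lmaz. From compressed sensing to compressed bit-streams: practical encoders, tractable decoders. \emph{IEEE Trans. Inform. Theory}, 64, 2018.

\bibitem{Spe} J.~Spencer. Six standard deviations suffice. \emph{Trans. Amer. Math. Soc.}, 289, 1985.

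\bibitem{TV} N.~T. Thao and M.~Vetterli. Deterministic analysis of oversampled A/D conversion and decoding improvement based on consistent estimates. \emph{IEEE Trans. Signal Process.}, 42, 1994.

\bibitem{Wang} R.~Wang. Sigma Delta quantization with harmonic frames and partial Fourier ensembles. \emph{J. Fourier Anal. Appl.}, 24, 2018. arXiv:1511.05671.

\end{thebibliography}
\end{document}
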